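\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[all]{xy}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\mathit{Khr}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\link}{\mathbf{Link}}
\newcommand{\spect}{\mathbf{Spect}_\F}
\newcommand{\vect}{\mathbf{Vect}_\F}

\begin{document}
\title{A short proof that Khovanov-Floer theories are functorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
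We give a short proof of the theorem of Baldwin, Hedden, and Lobb that the spectral sequence of a Khovanov-Floer theory is functorial under link cobordism. It rests on one formula: a local map out of a trivial braid is multiplication by a class in the Khovanov homology of the closure of its target. Every Reidemeister map is a composite of such maps and their inverses, with all the closures unlinks. The proof involves no equivalences of movies and no cancellation in filtered complexes.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof that Khovanov-Floer theories are functorial. We first recall the setting.

Khovanov homology \cite{kh1} over $\F=\Z/2\Z$, or its reduced version, is the $E_2$ page of many spectral sequences, including those of Ozsv\'ath-Szab\'o \cite{os}, Kronheimer-Mrowka \cite{km}, and Szab\'o \cite{szabo}. Link cobordisms act on this page \cite{jacobsson,bn,kh2}, and one wants them to act on the later pages too. Baldwin, Hedden, and Lobb \cite{bhl} isolated four conditions which guarantee this, and called a construction satisfying them a \emph{Khovanov-Floer theory} (Definition \ref{def:kft}). Their main result is the following, in which $\link$ is the link cobordism category, $\spect$ is the category of spectral sequences, and $SV_2$ takes a spectral sequence to its second page.

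\begin{theorem}[{\cite[Theorem 1.5]{bhl}}]\label{thm:main}
Every Khovanov-Floer theory determines a functor
\[F:\link\to\spect,\qquad SV_2\circ F=\Kh,\]
whose value on a link is isomorphic to the spectral sequence that the theory assigns to any of its diagrams.
\end{theorem}

They deduce it from a statement about chain maps.

\begin{theorem}[{\cite[Theorem 3.5]{bhl}}]\label{thm:chain}
Let $\cA$ be a Khovanov-Floer theory, let $M$ be a movie from $D$ to $D'$, and let $(C,q)$ and $(C',q')$ represent $\cA(D)$ and $\cA(D')$. Then there is a filtered chain map $f:C\to C'$, of the same degree as $\Kh(M)$, with
\[E_2(f)=q'\circ\Kh(M)\circ q^{-1}.\]
\end{theorem}

We prove both theorems, and their reduced versions, under the original hypotheses. We know of no earlier proof other than that of \cite{bhl}. Saltz \cite{saltz} obtains functoriality up to chain homotopy, but from stronger axioms, and Imori, Sano, Sato, and Taniguchi \cite{isst} study cobordism maps for the instanton complex in particular.

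The difficulty is that the axioms do not mention Reidemeister moves. The proof in \cite[Lemmas 4.3--4.5]{bhl} treats the three moves in turn. It replaces them by movies with $3$, $5$, and $13$ elementary steps, and relies on each longer movie being equivalent to the original move, so that Jacobsson's theorem identifies the two maps. The filtered maps are then assembled using three algebraic lemmas proved by cancellation.

Our proof has one geometric lemma. Suppose a local map $\varphi$ replaces a trivial braid by a tangle $T$ with closure $\widehat T$. Then
\[\varphi(x)=\mu(x\otimes u)\]
for a fixed class $u\in\Kh(\widehat T)$, where $\mu$ attaches $\widehat T$ to the diagram by saddles. If $\widehat T$ is an unlink, the axioms say that the right side respects every differential. This covers the first two Reidemeister moves, and one commutative square reduces the third to four more instances of the same lemma. We need to know only that the Reidemeister maps are local and invertible; we never have to recognize two movies as equivalent. We also work with the pages rather than the complexes. Inverting a map is then trivial, and the chain maps of Theorem \ref{thm:chain} are recovered at the end from the spectral sequence of a $\Hom$ complex.

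Several ideas here come from earlier work. Performing a move in a split unlink and attaching the result by saddles is the strategy of \cite{bhl}, where it is traced to Lobb \cite{lobb}. The displayed formula is an elementary instance of duality for Khovanov complexes of tangles; compare \cite{kh2,cmw}. Multiplying a braid by its inverse to reach a crossingless tangle is a device from the functoriality proofs of Khovanov \cite{kh2} and Bar-Natan \cite{bn}. The homological algebra is standard. Our contribution is to combine these so that the movie equivalences and the separate constructions for the three moves are no longer needed.

\subsection{Organization}
Section \ref{sec:bkgnd} contains the algebra and the facts about Khovanov homology that we use. Section \ref{sec:defs} recalls the definition of a Khovanov-Floer theory. The theorems are proved in Section \ref{sec:proofs}.

\section{Background}\label{sec:bkgnd}

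All vector spaces are over $\F$, and all links, diagrams, and cobordisms are oriented.

\subsection{Homological algebra}\label{ssec:homalg}
An object of $\spect$ is a sequence of complexes $(E_r,d_r)_{r\geq2}$ with $E_{r+1}=H_*(E_r,d_r)$. A morphism is a sequence of chain maps, each inducing the next.

\begin{definition}
A linear map $t_2:E_2\to E_2'$ between the second pages of two spectral sequences is \emph{persistent} if it commutes with $d_2$, the induced map $t_3$ commutes with $d_3$, and so on.
\end{definition}

Thus a persistent map extends to exactly one morphism in $\spect$. Composites of persistent maps are persistent. So is the inverse of a persistent bijection, since each $t_r$ is then an isomorphism of complexes.

A \emph{filtered complex} $(C,d)$ has a finite decreasing filtration by subcomplexes $\cF^p$. Its spectral sequence is given by
\[Z_r^p=\cF^p\cap d^{-1}(\cF^{p+r}),\qquad
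E_r^p(C)=Z_r^p\big/\big(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}\big),\qquad d_r[x]=[dx];\]
see \cite[Section 2.2]{mccleary}. A map is \emph{filtered of degree $k$} if it sends $\cF^p$ into $\cF^{p+k}$ for all $p$. Such maps form the $k$th term of a filtration of the complex $\Hom(C,C')$, whose differential is $\partial f=d'f+fd$. A filtered chain map $f$ induces a persistent map $E_2(f)$.

The natural chain maps
\begin{align}
E_r(C)\otimes E_r(C')&\to E_r(C\otimes C'),\label{eqn:tensor}\\
E_r(\Hom(C,C'))&\to\Hom(E_r(C),E_r(C'))\label{eqn:hom}
\end{align}
are isomorphisms for all $r$. For $r=0$ this holds because the filtrations split as filtrations of vector spaces. It follows for larger $r$ by taking homology, which over a field commutes with $\otimes$ and $\Hom$.

The next lemma is needed only for Theorem \ref{thm:chain}.

\begin{lemma}\label{lem:realize}
Every persistent map $t_2:E_2(C)\to E_2(C')$ which is homogeneous of degree $k$ equals $E_2(f)$ for a filtered chain map $f$ of degree $k$.
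\end{lemma}

\begin{proof}
By (\ref{eqn:hom}), $t_r$ is a $d_r$-cycle in $E_r^k(\Hom(C,C'))$ with homology class $t_{r+1}$. Suppose $f\in Z_r^k$ represents $t_2,\dots,t_r$; such an $f$ exists for $r=2$. Since $d_rt_r=0$, there is $g\in Z_{r-1}^{k+1}$ with $\partial(f+g)\in\cF^{k+r+1}$. Then $f+g\in Z_{r+1}^k$ represents $t_2,\dots,t_{r+1}$. For large $r$, the elements of $Z_r^k$ are cycles, that is, filtered chain maps of degree $k$.
\end{proof}

\subsection{Khovanov homology}\label{ssec:kh}
The complex $\CKh(D)$ of a diagram $D\subset S^2$ is obtained by applying the TQFT of the Frobenius algebra $\F[X]/(X^2)$ to the cube of resolutions of $D$ \cite{kh1}. A merge of two circles acts by multiplication. A disjoint union has a standard isomorphism
\begin{equation}\label{eqn:union}\Kh(D\sqcup D')\to\Kh(D)\otimes\Kh(D').\end{equation}

A \emph{movie} $M$ is a finite sequence of planar isotopies, handle attachments, and Reidemeister moves, and $\Kh(M)$ is the composite of their standard maps. It is homogeneous in both gradings. A planar isotopy acts by the induced bijections of circles, and a $1$-handle by a merge or split in each resolution. Under (\ref{eqn:union}), a $0$-handle acts by $x\mapsto x\otimes1$ and a $2$-handle by $\id\otimes\epsilon$, where $\epsilon$ is the counit. A Reidemeister move acts by an isomorphism, and the reverse move by its inverse.

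A \emph{box} is a parametrized square in $S^2$. We write $W[T]$ for the diagram consisting of a tangle diagram $T$ inside a box $B$ and an \emph{exterior} $W$ outside it. Consider a matrix $\varphi$ whose entries are linear combinations of cobordisms in $B\times[0,1]$, vertical along the sides, from resolutions of $T$ to resolutions of $T'$. Extending these cobordisms by the product on each resolution of $W$ and applying the TQFT gives a linear map $\CKh(W[T])\to\CKh(W[T'])$. We call $\varphi:T\to T'$ a \emph{local map} if this is a chain map for every $W$, and we write
\[\varphi_W:\Kh(W[T])\to\Kh(W[T'])\]
for the map on homology. Local maps can be composed, and remain local when the box is enlarged. The maps of handle attachments and Reidemeister moves supported in a box are local; for the latter, see the formulas in \cite[Section 4.3]{bn}.

Locality has two immediate consequences.
\begin{enumerate}
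\item[(L1)] A local map commutes with the maps of handle attachments and Reidemeister moves outside its box, and with those of planar isotopies which carry the box along.
\item[(L2)] If the box lies in the second part of a disjoint union, then under (\ref{eqn:union}) the local map acts as the identity on the first factor, tensored with its action on the second.
\end{enumerate}
Indeed, in each case the two maps being compared are given, entry by entry, by applying the TQFT to surfaces which are diffeomorphic rel boundary.

\subsection{Functoriality}\label{ssec:funct}
The category $\link$ has links in $S^3$ as objects, and cobordisms in $S^3\times[0,1]$, up to isotopy fixing a collar of the boundary, as morphisms. The statement of Theorem \ref{thm:main} presupposes the functor $\Kh:\link\to\vect$, which exists by \cite{cs,jacobsson}. It has the following form. Each isotopy from $L$ to a link with regular projection $D$ identifies $\Kh(L)$ with $\Kh(D)$. Under any such identifications at its two ends, a cobordism $S$ induces the map $\Kh(S)=\Kh(M)$ of a movie $M$ presenting it. We use this functor only in the final passage from diagrams to links.

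\section{Khovanov-Floer theories}\label{sec:defs}

We recall the definitions of \cite[Section 3]{bhl}. Grade $\Kh(D)$ by a fixed linear combination of its two gradings. For a graded vector space $V$, a \emph{$V$-complex} is a filtered complex $C$ together with a graded isomorphism $q:V\to E_2(C)$. Given a $V'$-complex $(C',q')$, say that a filtered chain map $f:C\to C'$ \emph{realizes} a homogeneous map $t:V\to V'$ if it has the degree of $t$ and $E_2(f)=q'tq^{-1}$. A \emph{quasi-isomorphism} of $V$-complexes is a map realizing $\id_V$. Tensor products are formed using (\ref{eqn:tensor}).

\begin{definition}\label{def:kft}
A \emph{Khovanov-Floer theory} consists of a quasi-isomorphism class $\cA(D)$ of $\Kh(D)$-complexes for each diagram $D$, subject to four conditions. The following maps must be realized by filtered chain maps between some representatives:
\begin{enumerate}
\item the map of any planar isotopy;
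\item the map of any $1$-handle attachment;
\item the isomorphism (\ref{eqn:union}), from $\cA(D\sqcup D')$ to $\cA(D)\otimes\cA(D')$.
\end{enumerate}
In addition,
\begin{enumerate}
\item[(4)] the spectral sequence of $\cA(U)$ has $E_2=E_\infty$ whenever $U$ is a diagram of an unlink.
\end{enumerate}
\end{definition}

Transporting the spectral sequence of a representative $(C,q)$ along $q$ gives a spectral sequence $E(D)$ whose second page is $\Kh(D)$ itself. It does not depend on the representative, since a quasi-isomorphism shows that the identity of $\Kh(D)$ is persistent from one choice to the other. From now on, persistence of maps between Khovanov groups refers to these spectral sequences. In particular, the maps in (1), (2), and (3) are persistent.

\section{Khovanov-Floer theories are functorial}\label{sec:proofs}

Fix a Khovanov-Floer theory. We show that the map of every movie is persistent, beginning with the handles.

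\begin{proposition}\label{prop:unlink}
Let $U$ be an unlink diagram lying in a disk disjoint from $D$. For any $u\in\Kh(U)$ and any linear map $\lambda:\Kh(U)\to\F$, the maps
\[\Kh(D)\xrightarrow{\,x\mapsto x\otimes u\,}\Kh(D\sqcup U)
\qquad\text{and}\qquad
\Kh(D\sqcup U)\xrightarrow{\,\id\otimes\lambda\,}\Kh(D)\]
are persistent. In particular, the maps of $0$- and $2$-handles are persistent.
\end{proposition}

\begin{proof}
By conditions (3) and (4) and the isomorphism (\ref{eqn:tensor}), the $r$th page of $E(D\sqcup U)$ is identified with $(E_r(D)\otimes\Kh(U),\,d_r\otimes\id)$. Both maps are therefore chain maps on every page.
\end{proof}

\begin{proposition}\label{prop:reid}
The map of every Reidemeister move is persistent.
\end{proposition}

We first deduce the theorems from this proposition.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:chain}]
By conditions (1) and (2) and the two propositions, $\Kh(M)$ is persistent for every movie $M$. Lemma \ref{lem:realize} now gives Theorem \ref{thm:chain}.

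For a link $L$, choose an identification $\Kh(L)\cong\Kh(D)$ as in Subsection \ref{ssec:funct}, and transport $E(D)$ along it to obtain $F(L)$. Two identifications differ by an invertible movie map, which is persistent, so $F(L)$ is independent of the choice. Each $\Kh(S)$ is a movie map, so it extends uniquely to a morphism $F(S)$. Uniqueness implies that $F$ respects identities and composition, and $SV_2\circ F=\Kh$ by construction.
\end{proof}

Proposition \ref{prop:reid} comes from the following lemma. Let $1_n$ be the tangle of $n\geq1$ vertical strands, each oriented up or down. If $T$ has the same oriented endpoints, let $\widehat T$ be its closure by $n$ nested arcs running around the left side of the box.

\begin{lemma}\label{lem:key}
If $\varphi:1_n\to T$ is a local map and $\widehat T$ is a diagram of an unlink, then $\varphi_W$ is persistent for every exterior $W$.
\end{lemma}

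\begin{proof}
Put a small copy of $\widehat T$ just to the right of the box in $W[1_n]$. Attach $n$ oriented $1$-handles, joining the rightmost strand of $1_n$ to the outermost closing arc, the next strand to the next arc, and so on. A planar isotopy supported near the box then moves the copy of $T$ into the box and straightens the strands, producing $W[T]$; see Figure \ref{fig:mu}. This movie defines a map
\[\mu_T:\Kh(W[1_n])\otimes\Kh(\widehat T)\cong\Kh(W[1_n]\sqcup\widehat T)\to\Kh(W[T]),\]
which is persistent as a map out of $\Kh(W[1_n]\sqcup\widehat T)$, by conditions (1) and (2).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\draw (0,-1.6)--(0,1.6);
\draw (0.5,-1.6)--(0.5,1.6);
\draw[rounded corners=5pt] (1.2,-1.3) rectangle (3.1,1.3);
\draw[rounded corners=5pt] (1.7,-0.9) rectangle (2.6,0.9);
\draw[fill=white] (2.35,-0.35) rectangle (3.35,0.35);
\node at (2.85,0) {$T$};
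\node at (1.7,-2.1) {$W[1_n]\sqcup\widehat T$};
\draw[->,thin] (3.8,0)--(5.5,0) node[midway,above] {\scriptsize $1$-handles};
\begin{scope}[xshift=6cm]
\draw[rounded corners=5pt] (0.5,-1.6)--(0.5,-0.5)--(1.2,-0.5)--(1.2,-1.3)
 --(3.1,-1.3)--(3.1,1.3)--(1.2,1.3)--(1.2,0.5)--(0.5,0.5)--(0.5,1.6);
\draw[rounded corners=5pt] (0,-1.6)--(0,-0.15)--(1.7,-0.15)--(1.7,-0.9)
 --(2.6,-0.9)--(2.6,0.9)--(1.7,0.9)--(1.7,0.15)--(0,0.15)--(0,1.6);
\draw[fill=white] (2.35,-0.35) rectangle (3.35,0.35);
\node at (2.85,0) {$T$};
\end{scope}
\draw[->,thin] (9.8,0)--(11.4,0) node[midway,above] {\scriptsize isotopy};
\begin{scope}[xshift=12.1cm]
\draw (0,-1.6)--(0,1.6);
\draw (0.5,-1.6)--(0.5,1.6);
\draw[fill=white] (-0.25,-0.35) rectangle (0.75,0.35);
\node at (0.25,0) {$T$};
\node at (0.25,-2.1) {$W[T]$};
\end{scope}
\end{tikzpicture}
\caption{The movie defining $\mu_T$, for $n=2$.}
\label{fig:mu}
\end{figure}

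The same movie with $1_n$ in place of $T$ defines $\mu_{1_n}$. The movie does nothing to the box containing $T$ except move it, so (L1) and (L2) give
\[\varphi_W\circ\mu_{1_n}=\mu_T\circ(\id\otimes\widehat\varphi\,),\]
where $\widehat\varphi:\Kh(\widehat{1_n})\to\Kh(\widehat T)$ is the map induced by $\varphi$ on closures.

The diagram $\widehat{1_n}$ consists of $n$ disjoint circles. Let $e=1\otimes\dots\otimes1\in\Kh(\widehat{1_n})$. In every resolution, each handle of $\mu_{1_n}$ merges one of these circles into a circle of $W[1_n]$. Since $1$ is the unit, $\mu_{1_n}(x\otimes e)=x$. Hence
\[\varphi_W(x)=\mu_T\big(x\otimes\widehat\varphi(e)\big).\]
As $\widehat T$ is a diagram of an unlink, the map $x\mapsto x\otimes\widehat\varphi(e)$ is persistent by Proposition \ref{prop:unlink}. So $\varphi_W$ is a composite of persistent maps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reid}]
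Lemma \ref{lem:key} applies to any sequence of Reidemeister moves in a box which starts from $1_n$, since the closure of the resulting tangle is an unlink. Call the map of such a sequence an \emph{insertion}. Insertions are persistent isomorphisms, so their inverses are persistent too. Every Reidemeister I or II map is an insertion, with $n=1$ or $2$, or the inverse of one.

Now let $\rho$ be the map of a Reidemeister III move $\beta\to\beta'$. Choose the box so that $\beta$ is a three-strand braid diagram, with each strand oriented up or down. Extend the box downward along the strands by two trivial braids $1=1_3$. Writing stacked tangles from top to bottom, the move takes $W[\beta\,1\,1]$ to $W[\beta'\,1\,1]$. Let $\beta^{-1}$ be the inverse braid diagram, oriented so that the products below make sense, and consider
\[\xymatrix@C=36pt@R=28pt{
\Kh(W[\beta\,1\,1])\ar[r]^-{b}\ar[d]_{\rho}
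&\Kh(W[\beta\,\beta^{-1}\beta])\ar[d]_{\tilde\rho}
&\Kh(W[1\,1\,\beta])\ar[l]_-{a}\ar[dl]^{c\,=\,\tilde\rho\circ a}\\
\Kh(W[\beta'\,1\,1])\ar[r]_-{b'}
&\Kh(W[\beta'\beta^{-1}\beta])&
}\]
Here $\tilde\rho$ is given by the same local map as $\rho$, acting in the top third of the box. The maps $b$ and $b'$ both insert $\beta^{-1}\beta$ in the bottom two thirds, by the same three Reidemeister II moves. The map $a$ similarly inserts $\beta\beta^{-1}$ in the top two thirds. Then $c$ is also an insertion: it inserts $\beta'\beta^{-1}$ in the top two thirds.

The square commutes by (L1). Therefore
\[\rho=(b')^{-1}\circ c\circ a^{-1}\circ b\]
is a composite of insertions and their inverses, and so is persistent.
\end{proof}

\begin{remark}
The proof also gives both theorems for \emph{reduced} theories. There, diagrams contain a basepoint $\infty$ which all moves avoid, $\Khr$ replaces $\Kh$, and condition (3) concerns the isomorphism
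\[\Khr(D\sqcup D')\to\Khr(D)\otimes\Khr(D'\sqcup U_\infty)=\Khr(D)\otimes\Kh(D'),\]
where $U_\infty$ is a small circle through $\infty$. If $U$ is an unlink diagram then so is $U\sqcup U_\infty$, so Proposition \ref{prop:unlink} holds with $\Khr(D)$ and $\Khr(D\sqcup U)$ in place of $\Kh(D)$ and $\Kh(D\sqcup U)$. Local maps in boxes avoiding $\infty$ commute with multiplication by $X$ at $\infty$. They therefore descend to the reduced complexes, and (L1) and (L2) persist there. The rest of the argument is unchanged, with $\link$ replaced by the based cobordism category.
\end{remark}

\end{document}
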